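\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{On universal links that are closures of positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link is universal if every closed orientable 3-manifold covers $S^3$ with branching over it. We prove that the closure of a positive braid containing a half twist is universal if and only if it is not a graph link. In particular, every hyperbolic Lorenz knot is universal. The main step is to construct a branched cover of $S^3$ by itself under which such a link lifts to a closed braid together with its axis.
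\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $L\subset S^3$ be a link. A finite branched cover $M\to S^3$ is \emph{branched over} $L$ if its branch set is contained in $L$. The link is \emph{universal} if every closed connected orientable 3-manifold occurs as such an $M$. It is a \emph{graph link} if its exterior has simplicial volume zero, that is, has no hyperbolic piece. All covers branched over a graph link have simplicial volume zero, so a graph link is never universal.

Thurston \cite{Th} found the first universal link. The problem of deciding which links are universal goes back to his work and to that of Hilden, Lozano and Montesinos. They solved it for two-bridge links, all of which are universal except the torus links \cite{HLM1}, and they found universal composite, doubled and cable knots \cite{HLM2}. Further families consist of chains, pretzel links and Montesinos knots \cite{U1,U2,NR}. The usual method starts from a nontrivial cover $S^3\to S^3$ branched over $L$. Such a cover comes from a special feature of $L$, for instance an unknotted component or a dihedral cover of a two-bridge or Montesinos link. No construction of one is known for a general knot.

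We solve the problem for a class in which neither the braid index nor the shape of the diagram is restricted. Denote by $\Delta$ the positive half twist on all strands of a braid.

\begin{thm}\label{main}
Let $L$ be the closure of $\Delta\beta$, where $\beta$ is a positive braid. Then $L$ is universal if and only if it is not a graph link.
\end{thm}

Apart from split unknots, a Lorenz link is the closure of a positive braid containing $\Delta^2$ (see \cite[\S5]{BW}, \cite[\S2]{BK}). This gives the following statement.

\begin{cor}
A Lorenz link is universal if and only if it is not a graph link. In particular, every hyperbolic Lorenz knot is universal.
\end{cor}

By \cite{BK}, this applies to at least 107 of the 201 hyperbolic knots whose complements consist of at most seven ideal tetrahedra.

For any braid $\beta$ and large $|n|$, either $\Delta^{2n}\beta$ or its mirror image has the form required in Theorem \ref{main}. Thurston's hyperbolic Dehn surgery theorem therefore gives a second consequence.

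\begin{cor}
If $\beta$ is a pseudo-Anosov braid, then the closure of $\Delta^{2n}\beta$ is universal for all but finitely many $n\in\Z$.
\end{cor}

The first cover that the method requires is supplied by the next theorem.

\begin{thm}\label{cover}
Let $L$ be as in Theorem \ref{main} and let $K$ be a component of $L$. There is a cover $\pi:S^3\to S^3$, branched over $K$, such that $\pi^{-1}(L)$ is a closed braid together with its axis. The axis is mapped homeomorphically onto $K$, and $\pi$ is unramified off the axis.
\end{thm}

For torus knots, covers of this kind arise from finite germs $(\C^2,0)\to(\C^2,0)$; see Orevkov \cite{Or}. We obtain $\pi$ by sweeping $S^3$ with a periodic family of immersed discs bounded by $K$. This is a combinatorial, immersed analogue of the circles of holomorphic planes in \cite{HWZ,Hr}. The idea that an immersed surface transverse to a flow may be a fibre in a finite cover is due to Cooper, Long and Reid \cite{CLR}. Our proof does not use their results.

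The half twist is needed in our construction, and we do not answer the general question.

\begin{prob}
Is every link that is not a graph link universal?
\end{prob}

Section 1 contains definitions and lemmas on braids. Theorem \ref{cover} is proved in Section 2 and Theorem \ref{main} in Section 3.

\section{Definitions and preliminary facts}

\subsection{Closed braids and multitwists}\label{facts}
Write $S^3=(D\times\R/\Z)\cup N(A)$, where $D\subset\C$ is a large disc, $A$ is the axis, and the circles $\{z\}\times\R/\Z$ with $z\in\partial D$ are meridians of $A$. The coordinate $\theta\in\R/\Z$ is the \emph{level}. A braid $\beta$ is a periodic motion of finitely many points of $D$. Let $\Lambda(\beta)$ be the union of its closure and $A$. We use three known facts.

(F1) The link $\Lambda(\beta)$ is not a graph link exactly when the Nielsen--Thurston decomposition of $\beta$ has a pseudo-Anosov piece. We then say that $\beta$ has \emph{positive entropy}. A pure braid of zero entropy is a \emph{multitwist}: up to a power of $\Delta^2$, it is a product of nonzero powers of Dehn twists about disjoint, non-isotopic essential curves. The discs bounded by these curves are its \emph{twisting discs}.

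(F2) Let a pure braid consist of a braid $T$ and one more strand $x$. Up to conjugacy it is determined by the free homotopy class of $x$ in the complement of the closure of $T$ in $D\times\R/\Z$. If $T$ is a power of $\Delta^2$, then its strands are at rest in rotating coordinates, and $x$ reads a word in the free group on these strands. By Kra's theorem \cite{Kra}, applied to the subsurface filled by this word, the entropy is positive unless the word is conjugate to a power of a simple loop.

(F3) (B\"ocker--Dress \cite{BD}) Let $\ell$ be a symmetric function on pairs of distinct elements of a finite set $P$. Suppose that no triple gives three different values, and that no four elements satisfy
\begin{equation}\label{path}
\ell(1,2)=\ell(2,3)=\ell(3,4)\ne\ell(1,3)=\ell(2,4)=\ell(1,4).
\end{equation}
Then there is a unique family of labelled subsets of size at least two, called \emph{clusters}, with the following properties. The set $P$ is a cluster; any two clusters are nested or disjoint; $\ell(u,v)$ is the label of the smallest cluster containing $u,v$; and the label of a cluster differs from that of the next larger one. For the linking numbers of a multitwist, the proper clusters are the sets of strands in the twisting discs.

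\subsection{Derived braids}
Let $f$ be a polynomial whose critical values are among the initial points of $\beta$. As these points move, $f$ deforms as a branched cover of $D$. There are finitely many covers with given degree, given branch set and a marked sheet over $\partial D$. Hence the deformation closes up, with its marked sheet, after some number $N$ of periods. The preimages of the strands form a braid $\tilde\beta$, a \emph{lifting} of $\beta$. The family of covers of $D$ extends to a cover $S^3\to S^3$, branched $N$-fold along $A$, under which the preimage of $\Lambda(\beta)$ is $\Lambda(\tilde\beta)$. For $\deg f=1$ we obtain the powers of $\beta$.

\begin{df}
A braid is \emph{derived} from $\beta$ if it is obtained from $\beta$ by finitely many liftings and deletions of components.
\end{df}

Composing covers, we see that \emph{if $\gamma$ is derived from $\beta$ and $\Lambda(\gamma)$ is universal, then $\Lambda(\beta)$ is universal.}

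Let $\beta$ be pure, with a strand $y$ placed at $0$. The lifting by $f(z)=z^k$ is the \emph{cyclic lifting about $y$}. Every other strand $u$ has lifts $u_i$, $i\in\Z/k$. If $N$ is chosen so that the lifting is pure, then
\begin{equation}\label{norm}
\sum_j\lk(u_i,v_j)=N\lk(u,v),\qquad
\lk(u_i,u_j)=\lk(u_i,y)=\frac Nk\lk(u,y),
\end{equation}
where $u\ne v$ in the first formula and $i\ne j$ in the second. The first formula follows from $\prod_j(u_i-v_j)=u-v$.

\subsection{Braids with three strands}
The pure 3-braid group is generated by the twists $a,b,c$ of the three pairs of strands, with $abc=\Delta^2$. Conjugation in the braid group permutes $a,b,c$ cyclically. Write $(w,\rho)$ for the braid $\Delta^{2\rho}w(a,b)$. Two of its strands rotate $\rho$ times, and the third reads $w$ in rotating coordinates.

Polynomials with two critical values correspond to plane trees with alternately black and white vertices. The sheets are the edges, and $a$ and $b$ rotate the edges about the black and the white vertices respectively. Take such a tree with $d$ edges, and mark one corner at each of two vertices $v,v'$. Let $e$ be an edge fixed by $w^N$. Follow $e$ letter by letter along $w^N$, recording $a^{\pm1}$ at each passage through the marked corner at $v$, and $b^{\pm1}$ at each passage through the marked corner at $v'$. Call the resulting word $w'$.

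\begin{lem}\label{tree}
If $d$ divides $N\rho$, then $(w',N\rho/d)$ is derived from $(w,\rho)$. In every case $(w'^{\,d},N\rho)$ is derived from $(w,\rho)$.
\end{lem}

\begin{proof}
The polynomial $f$ deforms as $e^{2\pi i\rho\theta}f(e^{-2\pi i\rho\theta/d}z)$, so in $N$ periods the vertices rotate rigidly $N\rho/d$ times. Keep $v$, $v'$ and the lift of the third strand that starts on the sheet $e$. The marked corners determine disjoint rays from $v$ and $v'$ to infinity, and $w'$ lists the crossings of the lift with these rays. For the second assertion replace $N$ by $Nd$.
\end{proof}

\begin{lem}\label{base}
The link $\Lambda(\sigma_1^2\sigma_2^{-2})=\Lambda(ab^{-1},0)$ is universal.
\end{lem}

\begin{proof}
Call the components $x,y,z,A$, with $y$ the middle strand. Draw $x$ and $z$ as small circles around the two points where $A$ meets the projection sphere. Then $y\cup A$ is a Hopf link in two-bridge position, $x$ encircles its two maxima, and $z$ encircles its two minima. So the link is described by four slopes on the bridge sphere: the slopes $s_\pm$ of the two trivial tangles, which are at distance 2, and the slopes of $x$ and $z$, which are at distance 1 from $s_+$ and $s_-$ respectively.

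Each of $x\cup y\cup A$ and $z\cup y\cup A$ consists of three Hopf fibres. Thus $y\cup A$ is a closed 2-braid about $x$ and about $z$, and both $x$ and $z$ are at distance 1 from both $s_+$ and $s_-$. The linking numbers show that $x$ and $z$ have different slopes. We may therefore take $s_\pm=\pm1$, $x=0$, $z=\infty$. In other words, $y\cup A$ is the pretzel link $P(1,1)$, the circle $x$ surrounds one column, and $z$ is the axis around which the columns are arranged.

Take the double cover branched along $x$, and delete the lift of $x$ and one lift of $z$. This adds a full twist to the column and gives the $(2,4)$ torus link $P(3,1)$ with its pretzel axis. In the double cover branched along this axis, $P(3,1)$ lifts to $P(3,1,3,1)$. This is the two-bridge link with fraction $24/7$. It is not a torus link, so it is universal by \cite{HLM1}.
\end{proof}

\begin{lem}\label{three}
If the three linking numbers of a pure 3-braid $\gamma$ are different, then $\Lambda(\gamma)$ is universal.
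\end{lem}

\begin{proof}
We may write $\gamma=(w,\rho)$, where $\rho$ is the middle linking number and $w$ is cyclically reduced, with positive exponent sum in $a$ and negative exponent sum in $b$. We apply Lemma \ref{tree} three times. Vertices that are not mentioned are leaves.

\emph{First tree.} In the infinite word $\cdots www\cdots$, choose an $a$-syllable at whose end the running sum of $a$-exponents exceeds its value at the end of every earlier $a$-syllable. Choose a later $b$-syllable at whose beginning the running sum of $b$-exponents exceeds its value at the end of this and every later $b$-syllable. Let $s_1,\dots,s_l$ be the syllables between these two.

Take a path with vertices $v,v_1,\dots,v_l,v'$ and edges $e_0,\dots,e_l$, where $v$ is black and $v'$ is white. Give $v_i$ valence one more than the length of $s_i$, and arrange its edges so that $s_i$ takes $e_{i-1}$ to $e_i$. Give $v$ and $v'$ a large valence, and mark the corners opposite to $e_0$ and $e_l$.

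Consider the trajectory that is at $e_0$ when the chosen $a$-syllable ends. By our choices it has come around $v$ from the marked corner, and it goes on around $v'$ to the other marked corner. Near a marked corner all edges end in leaves, so every passage there contributes exactly $a$, respectively $b^{-1}$, after cancellation. Hence we derive a braid whose word is
$a^{m_1}b^{-n_1}\cdots a^{m_s}b^{-n_s}$, with $s\ge1$ and all $m_i,n_i>0$.

\emph{Second tree.} Join a black vertex $v$ of valence $m_1$ to a white vertex $v'$ of valence $\sum n_i$ by an edge $e$. The word above takes $e$ once around $v$ and then once backwards around $v'$. So we derive $((ab^{-1})^m,n)$ for some $m\ge1$ and $n\in\Z$. Passing to the mirror image if necessary, assume $n\ge0$. Since $ab^{-1}=\Delta^2c^{-1}b^{-2}$,
\begin{equation}\label{conj}
((ab^{-1})^m,n)\quad\text{is conjugate to}\quad((a^{-2}b^{-1})^m,\,n+m).
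\end{equation}

\emph{Third tree.} Take a white vertex $v'$ of valence $2m$, and let $v$ be an adjacent leaf. If $n>0$, give another neighbour of $v'$ valence two by attaching to it a path of $2n$ edges. Then $a^2$ fixes every edge at $v'$, and $d=2(n+m)$. For the second braid in \eqref{conj} and $N=2$, Lemma \ref{tree} gives $(a^{-2}b^{-1},1)$. By \eqref{conj} this is conjugate to $(ab^{-1},0)$, and Lemma \ref{base} applies.
\end{proof}

\section{Proof of Theorem \ref{cover}}

Let $K_\theta\subset\C$ be the set of points of $K$ at level $\theta$, and let $p$ be their number. Positive crossings are counterclockwise half turns.

\subsection{A rotating representative}

\begin{lem}\label{rot}
The closed braid $L$ can be placed so that the following hold.
\begin{itemize}
\item[(R1)] For any two strands $z_i,z_j$, the function $\arg(z_i-z_j)$ has positive derivative in $\theta$.
\item[(R2)] Three points of $K_\theta$ are collinear only at finitely many levels. At each such level there is one collinear triple, and the angle at its middle point has nonzero derivative.
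\item[(R3)] For a suitable $a_0\in K_0$, let $a_0,\dots,a_{p-1}$ be the points of $K_0$ in the order met when following $K$ upwards. Then the triangles $a_0a_ja_{j+1}$, $1\le j\le p-2$, are positively oriented.
\end{itemize}
\end{lem}

\begin{proof}
Draw the diagram of $\beta$ by smooth real functions $x_i(\theta)$, $0\le\theta\le1$, with transverse crossings. Make them constant near the ends, with values symmetric about $0$. For $\varepsilon>0$ the points $x_i-i\varepsilon\dot x_i$ represent the positive braid $\beta$. If $u=x_i-x_j$, then
\[
\frac d{d\theta}\arg(u-i\varepsilon\dot u)=
\frac{\varepsilon(\dot u^2-u\ddot u)}{u^2+\varepsilon^2\dot u^2}.
\]
This is positive near the zeros of $u$ and is $O(\varepsilon)$ elsewhere. For small $\varepsilon$, the points $z_i=e^{\pi i\theta}(x_i-i\varepsilon\dot x_i)$ therefore represent $L$ and satisfy (R1).

The set $K_0$ is real. Let $a_0$ be its leftmost point, and perturb the braid so that $a_j$ moves by $i\eta j(a_j-a_0)$, with $\eta>0$ small. This gives (R3). Conditions (R1) and (R3) are open, and a further generic perturbation gives (R2).
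\end{proof}

\subsection{States and their motion}
A \emph{polygon at level $\theta$} is one of the following:
\begin{itemize}
\item a segment joining two points of $K_\theta$, regarded as a bigon with two oppositely oriented sides;
\item an abstract triangulated polygon without interior vertices, mapped to $\C$ affinely and preserving orientation on each triangle, whose vertices go to distinct points of $K_\theta$.
\end{itemize}
A polygon need not be embedded. Its sides are oriented counterclockwise.

Consider finitely many polygons, no two of which have a common vertex in $K$. Travel down $K$. On reaching a vertex, follow the side that starts there, and resume travelling down $K$ from the end of that side. The closed curves so obtained are the \emph{circuits}.

\begin{df}
Such a set of polygons is a \emph{state} if
\begin{itemize}
\item[(S1)] each circuit goes once around $\R/\Z$;
\item[(S2)] the graph whose vertices are the circuits and the polygons, with one edge for each side, is a tree;
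\item[(S3)] all sides lying on one circuit $\xi$ have the same direction $e^{i\varphi_\xi}$.
\end{itemize}
\end{df}

By (R3), the single polygon $a_0a_1\dots a_{p-1}$ is a state if $p\ge2$. If $p=1$, we use no polygons and put $\varphi_\xi=2\pi t$ below.

\begin{lem}\label{motion}
There is a periodic family of states $S_t$, $t\in\R/\Z$, in which the levels of all polygons and all the angles $\varphi_\xi$ increase at positive speed. At finitely many moments the family undergoes the flips, mergers and splittings described in the proof.
\end{lem}

\begin{proof}
Start from any state and increase one angle $\varphi_\xi$, letting the vertices slide along $K$. By (R1) and (S3), this determines an upward motion of the polygons adjacent to $\xi$. That in turn increases the angles of their other circuits, and so on. By (S2) the conditions never conflict. The motion continues until a triangle degenerates or an arc of $K$ between consecutive vertices shrinks to a point.

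In the second case, the circuit containing the arc runs along a side $1\to2$ of an upper polygon $\Pi$ and then along a side $2\to3$ of a lower polygon $\Pi'$. By (S3) the points $1,2,3$ become collinear, with $2$ in the middle. Thus polygons arriving at one level can share only the middle point of the collinear triple at that level. Each of the points $1$ and $3$ belongs to at most one of them, so at most one event occurs at any level. Events at different levels are independent, and we treat one event, at level $\theta_0$.

If a triangle degenerates and its long side is a diagonal of the polygon, we \emph{flip} that diagonal. The two new triangles are nondegenerate at $\theta_0$, and the motion continues.

Every other event is the common limit of two configurations.
\begin{itemize}
\item[(a)] A polygon $\Pi$ with side $1\to2$ lies just above a polygon $\Pi'$ with side $2\to3$.
\item[(b)] One polygon, with side $1\to3$, is obtained by gluing $\Pi$ and $\Pi'$ to the thin triangle $132$ along these two sides.
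\end{itemize}
Here $\Pi$ or $\Pi'$ may be a bigon. The circuits of (a) and (b) agree, except that $1\to2\to3$ is replaced by $1\to3$. So passing from one configuration to the other preserves (S1)--(S3).

Let $\alpha(\theta)$ and $\alpha'(\theta)$ be the arguments of $1\to2$ and $2\to3$. They agree at $\theta_0$, and their derivatives differ by (R2). Suppose that $\alpha$ has the larger derivative. Then the solution of $\alpha(\theta)=\varphi$ lies above the solution of $\alpha'(\theta)=\varphi$ exactly when $\varphi<\alpha(\theta_0)$. The triangle $132$ is positively oriented exactly when $\alpha>\alpha'$, that is, when $\theta>\theta_0$. So (a) exists only before the event and (b) only after it, and the polygons \emph{merge}. If $\alpha'$ has the larger derivative, then (b) exists only before the event and (a) only after it, and the polygon \emph{splits}. In both cases the motion continues.

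Hence the motion never stops. By (R1), (S2) and (S3), only finitely many states, limiting ones included, have a polygon at a prescribed level. Events occur at finitely many levels, and in the absence of events each polygon passes every level repeatedly. So some state recurs, which gives a periodic family.
\end{proof}

\subsection{Construction of the cover}
Put $v_\xi=-ie^{i\varphi_\xi}$. This is the outward normal of every side on $\xi$. For a level $\theta$ without collinear triples, form a surface $F_\theta$ spread over $\C$ from the following finitely many pieces.
\begin{itemize}
\item For each moment $t$ at which a polygon of $S_t$ is at level $\theta$, take a copy of that polygon.
\item To each of its sides $s$, lying on a circuit $\xi$, attach the half-strip $s+\R_{\ge0}v_\xi(t)$.
\item During each maximal interval of time in which a circuit $\xi$ has no side at level $\theta$, it crosses this level at a fixed point $z\in K_\theta$. Take the sector swept out by the rays $z+\R_{\ge0}v_\xi(t)$. Its angle may exceed $2\pi$.
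\end{itemize}
When a side $z\to z'$ of $\xi$ rises through level $\theta$, the crossing point jumps from $z$ to $z'$. Glue the half-strip on this side to the last ray of the sector at $z$ and to the first ray of the next sector at $z'$.

The rays in a sector turn to the left, and $z'$ lies to the left of the ray from $z$. A polygon lies to the left of each of its sides, and the half-strip lies to the right. Hence $F_\theta\to\C$ is a local homeomorphism along all seams. The pieces with a corner at a given $z\in K_\theta$ form one cycle, traversed once as $t$ goes around $\R/\Z$. Thus $F_\theta\to\C$ is a proper branched cover, unramified outside $p$ distinguished points, one over each point of $K_\theta$.

These covers vary continuously with $\theta$. A flip does not change the surface. On one side of the level of a merger or splitting, $F_\theta$ contains $\Pi$, $\Pi'$, the half-strips on $1\to2$ and $2\to3$, and a thin sector at $2$. On the other side it contains $\Pi$, $\Pi'$, a thin triangle and the half-strip on $1\to3$. The two limits are the same. Restricting to $D$, we obtain a branched cover
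\[
\pi:X\to D\times\R/\Z .
\]
It is unramified outside the curve $\tilde K$ formed by the distinguished points, and $\tilde K\to K$ is a homeomorphism.

\subsection{The total space}
Let $X_0$ be $X$ with a thin open tube around $\tilde K$ removed. Define $\tau:X_0\to\R/\Z$ by assigning to each polygon, half-strip and ray the moment $t$ at which it occurs. This function is continuous and piecewise smooth. On polygons and half-strips it is an increasing function of $\theta$. On sectors with apex $z(\theta)$ it is an increasing function of $\arg(\zeta-z(\theta))$, where $\zeta$ is the coordinate in $D$.

Call a tangent vector to $X_0$ \emph{positive} if it increases $\theta$ and, at points of a closed sector, also increases this argument. Sectors with different apexes are disjoint, so positive vector fields exist locally. They can be taken tangent to $\partial X_0$, by adding a fast rotation along the boundary circles of the levels. By (R1), the upward tangent vectors of $\pi^{-1}(L)\setminus\tilde K$ are positive. Positivity is a convex condition, so a partition of unity gives a positive vector field tangent to $\partial X_0$ and to $\pi^{-1}(L)\setminus\tilde K$. Along this field $\tau$ increases at a rate bounded away from zero. Therefore $\tau$ is a fibration, and $\pi^{-1}(L)\setminus\tilde K$ crosses its fibres monotonically.

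A general fibre, extended to $\tilde K$, consists of the polygons of $S_t$ and one annulus for each circuit $\xi$. This annulus is formed by the rays in direction $v_\xi$ from the points of $\xi$. By (S1), its outer boundary maps to a curve in $\partial D\times\R/\Z$ homotopic to a meridian of $A$. Hence $\pi$ extends without ramification over $N(A)$ to a cover $M\to S^3$, and $\tau$ extends with meridian discs as fibres. These discs cap the annuli. The capped annuli and the polygons are glued along the sides in the pattern of the tree (S2). So the fibre is a disc, and its boundary runs once along $\tilde K$.

The exterior of $\tilde K$ in $M$ is thus a solid torus whose meridian meets the meridian of $\tilde K$ once. It follows that $M=S^3$, and that $\pi^{-1}(L)\setminus\tilde K$ is a closed braid with axis $\tilde K$. \qed

\begin{rem}
For the $(2,2g+1)$ torus knot the state is a single segment. The cover has degree $2g+1$ and ramification index $g+1$. For the trefoil it is the classical irregular triple cover.
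\end{rem}

\section{Proof of Theorem \ref{main}}

Suppose that $L$ is not a graph link. By Theorem \ref{cover}, $\pi^{-1}(L)=\Lambda(\gamma)$ for some braid $\gamma$. Simplicial volume is multiplicative in finite covers, so $\gamma$ has positive entropy. By Lemma \ref{three}, it remains to prove the following statement.

\begin{prop}\label{detect}
Every braid $\gamma$ of positive entropy has a derived pure 3-braid with three different linking numbers.
\end{prop}

Assume the contrary:
\begin{itemize}
\item[(H)] in every pure braid derived from $\gamma$, any three strands have two equal linking numbers.
\end{itemize}
Multiplying a braid by a power of $\Delta^2$ changes suitable powers of its derived braids only by central factors. This affects neither entropy nor (H), so from now on we also allow this operation when deriving braids. Let $r\ge3$ be the least number of strands of a derived pure braid of positive entropy.

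\subsection{Three lemmas}

\begin{lem}\label{P4}
No derived pure braid has four strands whose linking numbers satisfy \eqref{path}.
\end{lem}

\begin{proof}
Normalize the two values in \eqref{path} to be $n\ne0$ and $0$. Take the cyclic lifting about strand $2$ of prime degree $k>|n|$, with $N=k$. One period of the motion fixes the lifts of $4$, and permutes the lifts of $1$, and those of $3$, transitively. So \eqref{norm} gives $\lk(1_i,4_0)=0$ and $\lk(3_j,4_0)=n$ for all $i,j$.

In every period $\arg(1_0-3_j)$ changes by the same amount, congruent to $2\pi n/k$ modulo $2\pi$. Hence $\lk(1_0,3_j)\equiv n\pmod k$. These numbers have sum zero, so one of them is neither $0$ nor $n$. This contradicts (H).
\end{proof}

\begin{lem}\label{avoid}
Let a derived pure braid consist of a multitwist $T$ and one more strand $x$. Let $C$ be an innermost twisting disc of $T$ with at most $r-2$ strands. Let $y$ be a strand of $T$ that lies outside $C$ but inside every twisting disc properly containing $C$. Suppose that $\lk(x,y)\ne\lk(u,y)$ for the strands $u$ in $C$. Then $x$ is homotopic to a loop outside the solid torus swept out by $C$.
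\end{lem}

\begin{proof}
Put $y$ at $0$. Represent $T$ by a motion in which concentric rings rotate uniformly at integer speeds. The rings carry single strands and the maximal twisting discs not containing $y$, each with its own internal motion. Normalize so that the ring carrying $C$ is at rest. Then $C$ spins in place at a nonzero speed, and $x$ has nonzero winding number about $0$. In particular, $x$ is not homotopic into the solid torus of $C$.

Suppose that the conclusion fails. Then $x$ acts hyperbolically on the Bass--Serre tree of the splitting along the boundary of this solid torus. So in the universal cover a lift of $x$ passes essentially through a lift of the solid torus, entering and leaving by different boundary planes. We shall construct a derived braid of positive entropy with fewer than $r$ strands.

\emph{Step 1: a polynomial that detects the passage.} Project this passage to the infinite cyclic cover of $\C\setminus\{0\}$, with $\theta\in\R$. We obtain lifts $x_0$ of $x$ and $C_0$ of $C$. Since $x_0$ drifts, it meets $C_0$ only during a bounded interval $I$. Transport $x_0|_I$ to one level by the isotopy $T$, and choose a disc containing this path and $C_0$. Let $\Sigma$ be the finite set of lifted strands of $T$ in that disc.

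Choose a geometric basis of the free group on $\Sigma$, part of which generates $F=\pi_1(C_0\setminus\Sigma)$. Let $\delta\in F$ be the boundary word. The Schreier graph of $F$ is a tree with loops at its root. As the passage is essential, our path has a lift to this graph whose traversals of these loops spell a word $e\notin\langle\delta\rangle$.

Take a finite connected subgraph containing the loops and this lift, and close each maximal segment labelled by one generator into a cycle. The cycles fit together in a tree-like pattern. They are therefore the monodromy of a polynomial $f$ with critical values in $\Sigma$. The preimage of $C_0$ has a component $\tilde C$ of degree one, and the lifted path reads $e$ once all punctures outside $\tilde C$ are forgotten.

\emph{Step 2: separating the passages in time.} Take the cyclic lifting about $y$ of large degree $k$, with $N=k$, and keep only $\Sigma\cup\{x_0\}$. Below, ``bounded'' means bounded independently of $k$.

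Divide the strands into packets according to their mean angular speed. Each packet stays in a sector of angle $O(1/k)$, which makes a fixed integer number of turns in time $k$. The strand $x_0$ is not in the packet of $C_0$. Different sectors overlap only during boundedly many intervals of bounded length, which we call meetings. One of them may be taken to contain $I$. Consecutive meetings are separated by at least a fixed positive fraction of $k$. Since $T$ and $x$ have period one, only boundedly many different motions occur during meetings. Between meetings, the motion is a bounded rotation of disjoint sectors combined with motions supported in disjoint discs. One of these discs is $C_0$, and another contains $x_0$.

Now lift by $f$. A bounded number of periods makes this lifting pure. Keep the strands in $\tilde C$ and the chosen lift $\tilde x$ of $x_0$. The motion of $\Sigma$ preserves $C_0$, so $\tilde C$ has degree one at all times. Preimages of disjoint discs under a polynomial are unions of disjoint discs. Hence between meetings $\tilde x$ stays outside $\tilde C$ and winds around it by a bounded amount, while $\tilde C$ keeps spinning. In coordinates spinning with $\tilde C$, the strand $\tilde x$ therefore reads
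\[
W=e_1\delta^{m_1}\cdots e_s\delta^{m_s}\in F .
\]
Here $s$ and the lengths of the $e_i$ are bounded, $e_1\in\langle\delta\rangle e\langle\delta\rangle$, and the $m_i$ have one sign and tend to infinity in absolute value with $k$.

\emph{Step 3.} This braid has at most $r-1$ strands, so its entropy is zero. For large $k$ all exponent sums of $W$ are nonzero. By (F2), $W$ is then conjugate to a power of $\delta$. On the other hand, absorb those $e_i$ that lie in $\langle\delta\rangle$ into the neighbouring powers, which remain large. The subgroup $\langle\delta\rangle$ is malnormal, so distinct translates of its axis in the Cayley tree have bounded overlap. As $e_1\notin\langle\delta\rangle$, the axis of $W$ follows two distinct translates along long segments. It cannot itself be such a translate, which is a contradiction.
\end{proof}

The induction in the next lemma is modelled on Magnus's rewriting method.

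\begin{lem}\label{unwrap}
Let a derived pure braid consist of a braid $T$ and one more strand $x$. Suppose that $T$ is the $n$-th power of the twist about a disc $\Omega$ containing $q$ strands, where $1\le q\le r-2$, and $n\ne0$ if $q\ge2$. Suppose that $x$ has linking number $n$ with the strands in $\Omega$ and $0$ with the others. Then $x$ is homotopic into $\Omega\times\R/\Z$.
\end{lem}

\begin{proof}
Represent $x$ by a loop in minimal position with respect to the torus $\partial\Omega\times\R/\Z$, so that none of the arcs cut out by the torus is homotopic into it. If $q=1$, take the loop outside the torus. Draw disjoint rays to $\partial D$ from $\Omega$ and from the outside strands. We use induction on the number of crossings of the loop with these rays. If it crosses no ray of an outside strand, the assertion is clear.

Suppose that it crosses the ray of an outside strand $y$. Take the cyclic lifting about $y$ of large degree, with $N=1$. The loop $x$ has closed lifts $x_j$, and $\Omega$ has disjoint lifts $\Omega_j$. By \eqref{norm}, different lifts of one strand have linking number zero. So (H) shows that for each strand $u\ne y$ of $T$, the nonzero numbers among $\lk(x_0,u_j)$ are equal.

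At most one of them is nonzero. Otherwise let $i<j$ be the extreme indices that occur. These make sense because the degree is large. Then $u_i,x_0,u_j,x_{j-i}$ satisfy \eqref{path}, contrary to Lemma \ref{P4}. By \eqref{norm}, $x_0$ thus has linking number zero with all lifts of outside strands. Fix $u$ in $\Omega$ and number its lifts so that $\lk(x_0,u_0)=n$ and $\lk(x_0,u_j)=0$ for $j\ne0$. Delete the lifts of $x$ other than $x_0$.

The loop $x_0$ misses $\Omega_j\times\R/\Z$ for $j\ne0$. For $q=1$ this holds by construction. For $q\ge2$, Lemma \ref{avoid} applies with $\Omega_j$ and $u_0$ in place of $C$ and $y$. So $x_0$ can be homotoped off this solid torus, and being in minimal position it already misses it. It follows that $x_0$ has linking number $0$ with every strand in $\Omega_j$, $j\ne0$, and $n$ with every strand in $\Omega_0$.

Delete all strands but one in each $\Omega_j$, $j\ne0$. The resulting braid satisfies the hypotheses with the disc $\Omega_0$. As rays take the lifts of the old rays, except that from $y$ we take a single lift that misses $x_0$. The number of crossings has decreased. By induction $x_0$ is homotopic into $\Omega_0\times\R/\Z$, and the homotopy can be pushed off the other once-punctured discs $\Omega_j$. Its projection is the required homotopy of $x$.
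\end{proof}

\subsection{Proof of Proposition \ref{detect}}
Let $\gamma_0$ be a derived pure braid of positive entropy with $r$ strands. It is irreducible. Otherwise we could keep one strand in each hole of a pseudo-Anosov piece and obtain fewer strands.

Suppose first that all its linking numbers are equal, and normalize them to zero. For any strand $x$, the remaining braid is a multitwist with zero linking numbers, hence trivial. Apply Lemma \ref{unwrap} with $q=1$ and $n=0$. It shows that $\gamma_0$ is reducible, which is a contradiction.

Otherwise, by (H), Lemma \ref{P4} and (F3), the linking numbers have a minimal cluster $Q$ that is not the whole set of strands. Let $Q^+$ be the next larger cluster, let $y\in Q^+\setminus Q$, and let $x\notin Q\cup\{y\}$. Deleting $x$ gives a multitwist in which $Q$ is still a minimal cluster and every larger cluster contains $y$. Since $\gamma_0$ is irreducible, Lemma \ref{avoid} forces $\lk(x,y)=\lk(u,y)$ for $u\in Q$.

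Thus every $y\in Q^+\setminus Q$ has the same linking number with all other strands. A cluster larger than $Q^+$ would contradict this, so $Q^+$ is the whole set. After normalization, the linking numbers equal some $n\ne0$ inside $Q$ and vanish for all other pairs.

Now take $x\in Q$. Deleting it gives a multitwist. By its linking numbers, this is the $n$-th power of the twist about a disc $\Omega$ containing exactly $Q\setminus\{x\}$. By Lemma \ref{unwrap}, $x$ is homotopic into $\Omega\times\R/\Z$. Hence $\gamma_0$ is reducible, which is again a contradiction. This proves Proposition \ref{detect} and Theorem \ref{main}. \qed

\end{document}
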